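# The Levi problem for slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the domains of existence of slice regular functions in one and two variables, over every slice-cone. For quaternions and octonions they are exactly the 2-path-symmetric sets with pseudoconvex slices. In three or more variables this is false, and being a domain of slice regularity is not even a local property. The positive results follow from an extension of Oka's theorem from domains to sheaves of vector spaces, which holds over $\mathbb C^d$ precisely when $d\le2$.

## 1. Introduction

We use the framework of Dou, Ren and Sabadini [1]. Let $V=\mathbb R^{2n}$, and let $\mathcal C=-\mathcal C$ be a nonempty set of complex structures on $V$. The *slice-cone* is $\bigcup_{I\in\mathcal C}(\mathbb R+\mathbb RI)^d$. A subset $\Omega$ is *slice-open* if all its slices
$$U_I=\{x+iy\in\mathbb C^d:\ x+yI\in\Omega\}$$
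are open. A function $f:\Omega\to V$ is *slice regular* if each $f_I(x+iy)=f(x+yI)$ is holomorphic from $U_I$ to $(V,I)$.

The set $\Omega$ is a *domain of slice regularity* if there are no slice-open sets $\emptyset\ne\Omega_1\subset\Omega\cap\Omega_2$, with $\Omega_2$ slice-connected and $\Omega_2\not\subset\Omega$, such that every slice regular $f$ on $\Omega$ agrees on $\Omega_1$ with a slice regular function on $\Omega_2$. It is a *domain of existence* if a single $f$ rules out all such pairs.

### Previous results

The problem of characterizing these domains was raised in [2]. Call $\Omega$ *2-path-symmetric* if every path that starts in $\mathbb R^d$ and lies in $U_I\cap U_J$, for some $I\neq J$, lies in all the slices.

The best previous result is due to Dou, Jin, Ren and Sabadini [4]. In **one quaternionic variable**, they proved that domains of existence, domains of slice regularity and 2-path-symmetric sets coincide. For several variables or general cones, the results I know concern special sets: axially symmetric sets and hyper-$\sigma$-polydiscs [3], and convergence domains of sedenionic power series [5].

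### New results

Call $\mathcal C$ *transversal* if $I-J$ is invertible whenever $I\ne J$. This covers quaternions, octonions and the paravector cones of Clifford algebras $\mathbb R_{0,m}$.

**Theorem A.** *Let $\mathcal C$ be transversal and $d\le2$. For a slice-open set $\Omega$ the following are equivalent:*

1. *$\Omega$ is a domain of existence;*
2. *$\Omega$ is a domain of slice regularity;*
3. *$\Omega$ is 2-path-symmetric and every $U_I$ is pseudoconvex.*

**Theorem B.** *Let $d\ge3$, and let $\mathcal C$ be transversal with at least six elements. There is a slice-open set $\Omega$ that satisfies (3) but not (2). Moreover, the cone is the union of two axially symmetric slice-open sets, each of which meets $\Omega$ in a domain of slice regularity.*

For general cones we need sheaves. A sheaf $\mathcal E$ of complex vector spaces on $\mathbb C^d$ is *Hausdorff* if its sections obey the identity principle. For a germ $e\in\mathcal E_z$, let $\delta(e)\in(0,\infty]$ be the radius of the largest ball about $z$ to which $e$ extends. A Hausdorff sheaf is *pseudoconvex* if $-\log\delta(s_z)$ is plurisubharmonic (psh, with $-\infty$ allowed) for every local section $s$. This is automatic for $d=1$. The sheaf $\mathcal O$ of holomorphic functions is pseudoconvex, by Hartogs' theorem.

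Put $\Lambda=\operatorname{Hom}_{\mathbb R}(V,\mathbb C)$ and $E_I=\{\lambda\in\Lambda:\lambda I=i\lambda\}$. A *carrier* of $\Omega$ is a Hausdorff sheaf $\mathcal E$ with linear maps $\iota_I:E_I\to\Gamma(U_I,\mathcal E)$ such that
$$\sum\lambda_k=0,\ \ \lambda_k\in E_{I_k}\quad\Longrightarrow\quad\sum\iota_{I_k}\lambda_k=0\ \text{ on }\Omega\cap\mathbb R^d.$$
It is *tight* if $\min_{\lambda\in E_I}\delta((\iota_I\lambda)_z)=\operatorname{dist}(z,\partial U_I)$ for all $I$ and all $z\in U_I$.

**Theorem C.** *Let $\mathcal C$ be arbitrary and $d\le 2$. Then (1) and (2) are each equivalent to the existence of a tight pseudoconvex carrier.*

Thus, for $d\le2$, the only causes of forced continuation are the linear relations behind the representation formula of [1], the identity principle, and pseudoconvexity. The theorem includes sedenions and all the other algebras of [1]. Explicit forms of the criterion appear in §6.

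The analytic core is the following result.

**Theorem D.** *Let $d\le2$, and let $\mathcal E$ be a pseudoconvex sheaf on $\mathbb C^d$ whose stalks have at most countable dimension. Then $\operatorname{Ext}^1(\mathcal E,\mathcal O)=0$, and there is an injective morphism $\varphi:\mathcal E\to\mathcal O$ with*
$$\delta(\varphi e)=\delta(e)\quad\text{for every germ }e.$$
*One can choose $\varphi$ in any closed real subspace $H_0$ of $H=\operatorname{Hom}(\mathcal E,\mathcal O)$ satisfying $H_0+iH_0=H$.*

Oka's theorem [6] prescribes the domain of existence of one function. Theorem D prescribes those of all members of a linear system at once. For example, three pseudoconvex domains in $\mathbb C^2$ with the same pairwise intersection $X$ are the domains of existence of three functions whose sum vanishes on $X$.

By §7, Theorems C and D fail for every $d\ge3$. I do not give a replacement characterization in those dimensions.

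## 2. Preliminaries

Tensor products, Hom and Ext are taken over $\mathbb C$. A vector space also denotes the corresponding constant sheaf. We use standard properties of compactly supported cohomology [7, Ch. II], including its compatibility with filtered colimits.

In §§2–4 the base is $\mathbb C^2$ and $\mathcal E$ is pseudoconvex. The symbols $x,x_j$ denote nonconstant real affine functions.

For $r\ge0$, let $\mathcal E^r\subset\mathcal E$ be the subsheaf of germs with $\delta>r$. Then $\mathcal E=\bigcup_{r>0}\mathcal E^r$. On a closed ball $C$ of diameter at most $r$, the sheaf $\mathcal E^r$ is a subsheaf of the constant sheaf $\Gamma(C,\mathcal E)$.

Let $q_1,q_2$ be the projections of $\{(z,z'):|z-z'|\le r\}$. Proper base change gives $\mathcal O^r=Rq_{1*}q_2^{-1}\mathcal O$. Computing cohomology through $q_2$, whose fibres are compact and convex, gives two facts.

**(F1)** If $C$ is compact and convex, then $\Gamma(C,\mathcal O^r)=\mathcal O(C+\bar B(0,r))$, and $H^q(C,\mathcal O^r)=0$ for $q>0$.

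**(F2)** If $B$ is an open ball and $B^+=B+\bar B(0,r)$, then $H^2_c(B,\mathcal O)\to H^2_c(B^+,\mathcal O)$ factors through $H^2_c(B^+,\mathcal O^r)$. Indeed, $q_2^{-1}B$ is open in $q_1^{-1}B^+$.

Call a closed subset $Z$ of an open set a *maximum set* if no smooth strictly psh function has a local maximum on $Z$. This property is local and is preserved by finite unions.

**Lemma 2.1.**

(a) *If $\psi$ is psh, then $\{\psi\ge c\}$ is a maximum set. In particular, in the interior of a ball $C$ as above, supports of sections of $\Gamma(C,\mathcal E)/\mathcal E^r$ are maximum sets.*

(b) *If $Z$ is a maximum set and $Z\cap\{x\ge0\}$ is compact, then this intersection is empty.*

*Proof.* (a) Suppose that a strictly psh $u$ has a local maximum on $\{\psi\ge c\}$ at $a$. The zero set of the Levi polynomial of $u$ contains a small analytic disc through $a$ on which $u>u(a)$ except at $a$. Then $\psi<c\le\psi(a)$ on the punctured disc, contradicting the maximum principle.

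(b) Otherwise, take a small relatively compact neighbourhood $U$ of the intersection. On $Z\cap\partial U$ we have $x\le-c<0$. For small $\varepsilon>0$, the function $x+\varepsilon|z|^2$ therefore attains its maximum over $Z\cap\bar U$ inside $U$. ∎

We use the following version of the Andreotti–Grauert bumping method [8].

**Lemma 2.2 (peeling).** *Let $S$ be bounded, open and convex, let $B\Subset B'$ be concentric open balls, and let $\theta>0$. There is a finite chain $S_0=S$, $S_{j+1}=S_j\cap\{x_j<0\}$, ending in $S_m\subset B'$, such that $B\subset\{x_j<0\}$ and each closed cap $\bar S_j\cap\{x_j\ge0\}$ has diameter less than $\theta$.*

*Proof.* A hyperplane tangent to $B(c,t)$ cuts from $B(c,t+\kappa)$ a cap of diameter $2\sqrt{2t\kappa+\kappa^2}$. Finitely many such cuts leave a subset of $B(c,t+\kappa/2)$. Fix a small $\kappa$ and repeat. ∎

Given $\tau>0$, we may take very large balls with $\bar S\cap\{x\le-\tau\}\subset B$ and $B'\subset\{x<0\}$. Then all caps lie in $\{x>-\tau\}$, and together they cover $S\cap\{x\ge0\}$. We call this *peeling between $x=0$ and $x=-\tau$*. Write
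$$G_\tau=S\cap\{x\ge-\tau\}.$$

**Lemma 2.3.** *For $\tau>0$, the restriction $H^1_c(G_\tau,\mathcal E)\to H^1_c(G_0,\mathcal E)$ is zero.*

*Proof.* It suffices to treat $\mathcal E^\eta$ for each $\eta>0$. Peel between $x=0$ and $x=-\tau$, with each cap $g=S_j\setminus S_{j+1}$ inside the interior of a closed ball $C$ of diameter $\eta$.

A section of $\Gamma(C,\mathcal E)/\mathcal E^\eta$ over $g$ extends to a neighbourhood of $g$ in $S_j$. If its support in $g$ is compact, it vanishes by Lemma 2.1. Also $H^1_c(g,\mathbb C)=0$, since $S_j$ and $S_{j+1}$ have compactly supported cohomology only in degree $4$. Hence $H^1_c(g,\mathcal E^\eta)=0$.

It follows that $H^1_c(S\setminus S_m,\mathcal E^\eta)=0$. The restriction factors through this group. ∎

## 3. Enlarging the radius of holomorphic coefficients

The next lemma uses doubling of variables, in the spirit of Słodkowski [9] and of viscosity theory. We need two facts about a semiconvex function [10, Theorem A.2 and Lemma A.3].

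- **Alexandrov's theorem.** It has a second-order expansion almost everywhere.
- **Jensen's lemma.** In any neighbourhood of a strict local maximum, the local maximum points of its arbitrarily small linear perturbations form a set of positive measure.

**Lemma 3.1.** *Let $U$ be a ball and let $M:U\times U\to[-\infty,\infty)$ be upper semicontinuous. Suppose that:*

- *each $M(z,\cdot)$ is psh;*
- *each $\{z:M(z,z')\ge t\}$, $t\in\mathbb R$, is a maximum set;*
- *only countably many different functions $M(z,\cdot)$ occur.*

*Then $M(z,z)+\varepsilon|z|^2$ has no finite local maximum for $\varepsilon>0$.*

*Proof.* Suppose that it has one at $a$. Put $u=\varepsilon|z|^2-\frac\varepsilon2|z-a|^2$. Then $M(z,z)+u(z)$ has a strict maximum at $a$ over a small closed ball $D$. Define the finite semiconvex function
$$M_k(z,z')=\max_{\zeta,\zeta'\in D}\{M(\zeta,\zeta')-k|z-\zeta|^2-k|z'-\zeta'|^2\}.$$

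Group the points $\zeta$ according to the function $M(\zeta,\cdot)$. This writes $M_k$ as the attained maximum of countably many functions $\alpha_\nu(z)+\beta_\nu(z')$, with $\alpha_\nu,\beta_\nu$ semiconvex. Almost every point is a density point of some set $\{M_k=\alpha_\nu+\beta_\nu\}$. By Alexandrov's theorem, the Hessian of $M_k$ is therefore block diagonal almost everywhere, say $\operatorname{diag}(X,Y)$.

Let $p_k$ maximize $M_k(z,z')+u(z)-k|z-z'|^2$ over $D\times D$. The maximum is at least $M(a,a)+u(a)$, so the penalty terms stay bounded. By upper semicontinuity and strictness, $p_k$ and all its maximizing pairs $(\zeta,\zeta')$ tend to $(a,a)$. Fix $k$ so large that they are interior. The maximizing pairs remain interior at all points near $p_k$.

Subtract $|p-p_k|^4$ and apply Jensen's lemma. We obtain a point $(z,z')$, as near to $p_k$ as we like, at which the Hessian of $M_k$ is block diagonal. Testing the maximum condition on vectors $(h,h)$ gives
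$$X+Y+D^2u\le\gamma\,\mathrm{Id},$$
with $\gamma>0$ as small as we like. For a maximizing pair at this point and small $h,h'$,
$$M(\zeta+h,\zeta'+h')-M(\zeta,\zeta')\le M_k(z+h,z'+h')-M_k(z,z').$$

Taking $h=0$, the sub-mean value inequality shows that the Levi form of $Y$ is nonnegative. Hence that of $X$ is negative definite.

Now take $h'=0$. For small $\gamma'>0$, the strictly psh function
$$\zeta+h\ \longmapsto\ -\nabla_zM_k\cdot h-\tfrac12X(h,h)-\gamma'|h|^2$$
has a local maximum at $\zeta$ on $\{M(\cdot,\zeta')\ge M(\zeta,\zeta')\}$. This is a contradiction. ∎

**Proposition 3.2.** *If a class in $H^2_c(\mathbb C^2,\mathcal E\otimes\mathcal O^R)$ vanishes in $H_c^2(\mathcal E\otimes\mathcal O)$, then it vanishes in $H_c^2(\mathcal E\otimes\mathcal O^r)$ for every $r<R$.*

*Proof.* By passage to the limit, we may replace $\mathcal E$ by $\mathcal F=\mathcal E^\eta$. Put $\theta=\eta/6$. For $0\le r<r''<r'\le r+\theta$, set
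$$\mathcal T=\mathcal O^r/\mathcal O^{r'},\qquad\mathcal T'=\mathcal O^r/\mathcal O^{r''}.$$
We prove that
$$H^1_c(\mathcal F\otimes\mathcal T)\to H^1_c(\mathcal F\otimes\mathcal T')\quad\text{is zero}.\tag{3.1}$$
For $r'\le R$, the long exact sequences then show that vanishing at radius $r$ implies vanishing at radius $r''$. Finitely many such steps prove the proposition.

By (F1), for compact convex $C$:

$(*)$ $H^1(C,\mathcal T)=0$, and every section of $\mathcal T$ or $\mathcal T'$ over $C$ vanishes at each $z$ with $\bar B(z,\theta)\subset C$.

*Step 1: a pointwise invariant.* Let $\xi\in H^1_c(\mathcal F\otimes\mathcal T)$. On a closed ball $C$ of radius at most $3\theta$, put $\mathcal Q_C=\Gamma(C,\mathcal E)/\mathcal F$. By $(*)$, $\xi|_C$ is the coboundary of a section $\sigma_C$ of $\mathcal Q_C\otimes\mathcal T$, unique modulo $\Gamma(C,\mathcal E)\otimes\Gamma(C,\mathcal T)$.

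If $C'=\bar B(z,\theta)\subset C$, let $N_z\subset\mathcal T_z$ be the smallest subspace such that $\sigma_C(z)\in\mathcal Q_{C,z}\otimes N_z$. The map $\mathcal Q_C\to\mathcal Q_{C'}$ is injective, and by $(*)$ it sends $\sigma_C(z)$ to $\sigma_{C'}(z)$. Thus $N_z$ is independent of all choices. It is zero outside a compact set.

The function $\min(\delta,r')$ descends to $\mathcal T_z$, so we can define
$$\psi(z)=\max_{w\in N_z}\bigl(-\log\min(\delta(w),r')\bigr).$$

*Step 2: $\psi\equiv-\log r'$.* On a small ball, lift $\sigma_C$ to a tensor $\sigma\in L\otimes W$. Here $L\subset\Gamma(C,\mathcal E)$ is finite-dimensional, and $W$ is a finite-dimensional space of sections of $\mathcal O^r$. Put
$$L_z=L\cap\mathcal F_z,\qquad N(z)=\{(\ell\otimes1)\sigma:\ell\in L_z^\perp\},$$
$$M(z,z')=\max_{w\in N(z)}\bigl(-\log\delta(w_{z'})\bigr).$$
Then $\psi(z)=\max(M(z,z),-\log r')$. We check the hypotheses of Lemma 3.1.

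- Since $\delta(w+w')\ge\min(\delta(w),\delta(w'))$, the maximum can be taken over a basis. So $M(z,\cdot)$ is psh.
- We have $L_\zeta\supset L_z$ for $\zeta$ near $z$. Hence $M$ is upper semicontinuous. Also $L_z=\bigcap_{\zeta\in B}L_\zeta$ for some rational ball $B$, so only countably many $L_z$ occur.
- Fix $z'$ and $t$. Modulo the subspace $\{w:-\log\delta(w_{z'})<t\}$, write $\sigma=\sum\lambda_i\otimes w_i$ with independent $w_i$. Then $\{M(\cdot,z')\ge t\}=\bigcup_i\{z:\lambda_i\notin L_z\}$. This is a maximum set by Lemma 2.1.

In particular, $\psi$ is upper semicontinuous. If $\psi>-\log r'$ somewhere, then for small $\varepsilon$ the maximum of $\psi+\varepsilon|z|^2$ over a large ball is attained at an interior point where $\psi>-\log r'$. This contradicts Lemma 3.1.

*Step 3: gluing.* By Step 2, every $N_z$ maps to zero in $\mathcal T'_z$. So the image $\xi'$ of $\xi$ vanishes on every closed ball of radius $2\theta$.

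Represent $\xi'$ by a torsor with a section $s$ outside a compact set. Take a locally finite cover by balls $B_a$ of radius $\theta$. Choose sections $s_a$ over the concentric closed balls $C_a$ of radius $2\theta$, with $s_a=s$ for all but finitely many $a$. Then
$$s_a-s_b\in\Gamma(C_a,\mathcal E)\otimes\Gamma(C_a\cap C_b,\mathcal T')$$
vanishes on $B_a\cap B_b$ by $(*)$. The sections glue, so $\xi'=0$. This proves (3.1). ∎

## 4. Uniform finiteness

Call $K\subset\mathcal E$ *finite* if it is generated by finitely many sections $e_j$ over open balls $B_j$, each of which extends to $\bar B_j$. The sheaf $\mathcal E$ is the filtered union of its finite subsheaves.

Intersections of balls are connected, so the linear relations among the $e_j$ are constant on them. Thus $K$ is constant of finite rank on the pieces of a finite semialgebraic partition. In particular, $H^*_c(G,K)$ is finite-dimensional for locally closed semialgebraic $G$.

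**Lemma 4.1.** *Let $0<r'<r$. Let $S$ be bounded, open, convex and semialgebraic, and suppose that the cap $\bar S\cap\{x\ge0\}$ has diameter less than $r'/2$. For each finite $K$ there is a finite $K^*\supset K$ such that*
$$H^1_c(S,(\mathcal E/K)\otimes\mathcal O^r)\to H^1_c(G_0,(\mathcal E/K^*)\otimes\mathcal O^{r'})$$
*is zero. If $K$ vanishes near the cap, one can take $K^*=K$.*

*Proof.* Choose $\tau>0$ and a closed ball $C$ of diameter $r'$ whose interior contains $\bar G_{3\tau}$. With $W=\mathcal O(C)$, we have $\mathcal O^r\subset\mathcal O^{r'}\subset W$ on $C$. Put $\mathcal Q=W/\mathcal O^r$ and $\mathcal Q'=W/\mathcal O^{r'}$.

*Step 1: reduction to a section.* By Lemma 2.3, the restriction
$$H^1_c(G_{3\tau},\mathcal E/K)\to H^1_c(G_{2\tau},\mathcal E/K)$$
kills the image of $H^1_c(G_{3\tau},\mathcal E)$. Its rank is therefore at most $\dim H^2_c(G_{3\tau},K)<\infty$. Choose a finite $K_0\supset K$ such that its image vanishes in $H^1_c(G_{2\tau},\mathcal E/K_0)$.

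Every class $\xi$ in the source of the lemma now vanishes in $H^1_c(G_{2\tau},\mathcal E/K_0)\otimes W$. Its image in $H^1_c(G_{2\tau},(\mathcal E/K_0)\otimes\mathcal O^r)$ is thus the coboundary of some
$$\tilde\sigma\in\Gamma_c(G_{2\tau},(\mathcal E/K_0)\otimes\mathcal Q).$$
Extend $\tilde\sigma$ by zero to $C\cap\{x\ge-2\tau\}$, and let $\sigma$ be its image in $(\mathcal E/K_0)\otimes\mathcal Q'$. It suffices to kill $\sigma|_{G_0}$ by a finite enlargement of $K_0$ that is independent of $\xi$.

*Step 2: propagation.* Choose $\rho<\min(\tau,(r-r')/2)$ so small that every closed $\rho$-ball $D$ centred in $\bar G_\tau$ lies in $C$, and every generator of $K_0$ whose ball meets $D$ extends over $D$. Peel $S$ between $x=0$ and $x=-\tau$, with caps of diameter less than $\rho$.

We construct finite sheaves $K_j$, independent of $\xi$, such that $\sigma$ vanishes modulo $K_j$ outside $S_j$. This holds for $j=0$.

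Given $K_j$, let $D=\bar B(a,\rho)$ be centred in the next cap. Let $P\subset\Gamma(D,\mathcal E)$ be spanned by the sections whose germ at some point of $D$ belongs to $K_j$. This space is finite-dimensional. Indeed, for each set of generators of $K_j$, the intersection of their balls with $D$ is convex, so a section lying in their span at one point of that intersection does so at every point. Moreover, $K_0|_D\subset P$.

On $D$, the map $\mathcal Q\to\mathcal Q'$ factors through the constant sheaf $W/\mathcal O(\bar B(a,r-\rho))$. Also $\Gamma(D,\mathcal E/P)=\Gamma(D,\mathcal E)/P$. Since $D$ is compact and $\sigma$ comes from $\tilde\sigma$, the reduction $\sigma_P$ of $\sigma$ modulo $P$ is a section of
$$(\Gamma(D,\mathcal E)/P)\otimes\mathcal Q'\subset(\mathcal E/P)\otimes\mathcal Q'.$$
So $\sigma_P$ is a finite tuple of sections of $\mathcal Q'$.

By the definition of $P$, we have $(K_{j,z}+P)\cap\Gamma(D,\mathcal E)=P$ inside $\mathcal E_z$. The inductive hypothesis therefore gives $\sigma_P=0$ on $D\setminus S_j$. Its support thus meets $\{x_j\ge0\}$ in a compact subset of the interior of $D$. By Lemma 2.1, applied to $\mathcal O$, the section $\sigma_P$ vanishes on the cap.

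Let $K_{j+1}$ be generated by $K_j$ and by $P$ over the interior of $D$. This completes the induction, and we take $K^*=K_m$.

If $K$ vanishes near the original cap, choose $\tau$ and $\rho$ small. Then we can take $K_0=K$, and every $P$ is zero. ∎

For any sheaf $\mathcal F$, tensoring with the Dolbeault complex gives a fine resolution of $\mathcal F\otimes\mathcal O$ of length two. Hence $H^2_c(\mathbb C^2,\,\cdot\otimes\mathcal O)$ is right exact.

**Proposition 4.2.**

(a) *$H^1_c(\mathbb C^2,\mathcal E\otimes\mathcal O)=0$.*

(b) *For each finite $K$ there is a finite $K^*\supset K$ such that every class in $H^2_c(K\otimes\mathcal O)$ that vanishes in $H^2_c(\mathcal E\otimes\mathcal O)$ already vanishes in $H^2_c(K^*\otimes\mathcal O)$.*

*Proof.* (b) Enlarge the generating balls of $K$ by a small $R>0$, obtaining a finite sheaf $K^+$. Fix concentric balls $B\Subset B'$ with $\operatorname{supp}K^+\Subset B$.

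By right exactness and (F2), the image of the given class in $H^2_c(K^+\otimes\mathcal O)$ lifts to $H^2_c(K^+\otimes\mathcal O^R)$. By Proposition 3.2, the image of this lift at radius $3R/4$ is the coboundary of some
$$\xi\in H^1_c(S,(\mathcal E/K^+)\otimes\mathcal O^{3R/4}).$$
Here $S$ is a large ball that may depend on the class.

Peel $S$ into $B'$, using caps of diameter less than $R/8$ that miss $B$. At each step use Lemma 4.1 and the exact sequence
$$H^1_c(S_{j+1})\to H^1_c(S_j)\to H^1_c(S_j\setminus S_{j+1}).$$
The sheaf $K^+$ does not change, and the loss of radius at each step can be arbitrarily small. Thus the image of $\xi$ comes from $H^1_c(B',(\mathcal E/K^+)\otimes\mathcal O^{R/2})$.

Next peel $B'$ down to the empty set, by using a target ball disjoint from it, and keep the radii above $R/4$. This chain is independent of the class. Lemma 4.1 therefore produces one finite $K^*$ for which every such $\xi$ vanishes in $H^1_c((\mathcal E/K^*)\otimes\mathcal O)$. This proves (b).

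(a) Every class comes from $H^1_c(S,\mathcal E\otimes\mathcal O^r)$ for some ball $S$ and some $r>0$. Peel $S$ to the empty set and use Lemma 4.1 with $K=0$. ∎

## 5. Proof of Theorem D

### 5.1. Vanishing of Ext

First let $d=2$. Using sections over closed rational balls, choose an exact sequence
$$\mathcal P_2\to\mathcal P_1\to\mathcal P_0\to\mathcal E\to0.$$
Here each $\mathcal P_k$ is a countable sum of constant sheaves $\mathbb C_B$ on open balls, extended by zero. Since $H^1(B,\mathcal O)=0$, we have $\operatorname{Ext}^1(\mathcal E,\mathcal O)=H^1(F^\bullet)$, where
$$F^k=\operatorname{Hom}(\mathcal P_k,\mathcal O)=\prod\mathcal O(B).$$
These are separable Fréchet spaces. Each component of a differential is a finite linear combination of restrictions. We give $H\subset F^0$ the induced topology.

By Serre duality for balls, $(F^k)'=H^2_c(\mathcal P_k\otimes\mathcal O)$. Right exactness and Proposition 4.2(a) give an exact sequence
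$$(F^2)'\to(F^1)'\to(F^0)'\to H^2_c(\mathcal E\otimes\mathcal O)\to0.$$
Thus the image of $F^0$ is dense in $\ker(F^1\to F^2)$. By the closed range theorem, it remains to show that the kernel $Z$ of $(F^0)'\to H^2_c(\mathcal E\otimes\mathcal O)$ is weak-* closed. By the Krein–Šmulian theorem and separability, it suffices to consider convergent equicontinuous sequences in $Z$.

For a finite list $K=(e_j,B_j)$, let $A^q(K)$ consist of the forms $\sum e_j\otimes\alpha_j$, where $\alpha_j$ is a smooth $(0,q)$-form supported in $\bar B_j$. By the identity principle, such a sum is zero exactly when it is zero pointwise. So $A^q(K)$ is a Fréchet space in the quotient topology.

An equicontinuous sequence of functionals is represented by bounded measures on fixed compact subsets of finitely many balls. Pass to a subsequence and convolve with a small radial mollifier, which does not change the functionals. The sequence is then represented by a convergent sequence in one space $A^2(K_0)$. It therefore suffices to prove that
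$$Y=\{v\in A^2(K_0):[v]=0\text{ in }H^2_c(\mathcal E\otimes\mathcal O)\}$$
is closed. We use L. Schwartz's compact perturbation argument.

Proposition 4.2(b), applied after slightly enlarging the balls, gives a list $K_1\supset K_0$ with $Y\subset\bar\partial A^1(K_1)$. Enlarge its balls slightly to get $K_2$. The Fréchet spaces
$$X_i=\{(u,v)\in A^1(K_i)\times A^2(K_0):\bar\partial u=v\},\qquad i=1,2,$$
both map onto $Y$. By the open mapping theorem they induce the same quotient topology on $Y$. For $v\in Y$, let $p(v)$ be the infimum of $\sum\sup|\alpha_j|$ over all solutions $u=\sum e_j\otimes\alpha_j\in A^1(K_1)$ of $\bar\partial u=v$. This seminorm is continuous in the quotient topology.

A cut-off Bochner–Martinelli kernel gives convolution operators with
$$\bar\partial T+T\bar\partial=1-T_0,$$
where $T_0$ has a smooth kernel and both kernels have arbitrarily small support. Acting on the coefficients, they map $A^\bullet(K_1)$ to $A^\bullet(K_2)$. If $(u,v)\in X_1$, then $(Tv+T_0u,v)\in X_2$. By Ascoli's theorem, every $p$-bounded sequence in $Y$ that converges in $A^2(K_0)$ therefore has a subsequence converging in the quotient topology of $Y$.

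Let $v_k\in Y$ converge in $A^2(K_0)$. If $p(v_k)\to\infty$, the preceding statement applied to $v_k/p(v_k)$ gives a subsequence tending to zero in $Y$ on which $p=1$. This is impossible. Hence a subsequence of $v_k$ is $p$-bounded, and the limit lies in $Y$. This proves $\operatorname{Ext}^1(\mathcal E,\mathcal O)=0$ for $d=2$.

For $d=1$, let $\pi:\mathbb C^2\to\mathbb C$ be a coordinate projection. The sheaf $\pi^{-1}\mathcal E$ is pseudoconvex, and $\mathcal O_{\mathbb C}$ is a direct summand of $\pi_*\mathcal O=R\pi_*\mathcal O$. So $\operatorname{Ext}^1(\mathcal E,\mathcal O_{\mathbb C})$ is a summand of $\operatorname{Ext}^1(\pi^{-1}\mathcal E,\mathcal O)=0$.

### 5.2. There is no further continuation

We adapt the classical cohomological argument of Serre and Laufer [11]. Fix $b\in\mathbb C^d$. Restrict to the line $z_2=b_2$ if $d=2$, and then to the point $b$. Vanishing of Ext in dimensions two and one shows that
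$$H\to\mathcal E_b^*,\qquad h\mapsto\bigl(e\mapsto h(e)(b)\bigr),\tag{5.1}$$
is onto, with kernel $\sum_j(z_j-b_j)H$. In particular, $H$ separates germs.

**Claim.** *If $e\in\mathcal E_a$ and every $h(e)$, $h\in H$, extends to $B(a,R)$, then $\delta(e)\ge R$.*

For $b\in B(a,R)$, evaluation of the extension at $b$ is a continuous functional on $H$, by Banach–Steinhaus. It kills the kernel of (5.1). The space $\mathcal E_b^*$ is a countable product of lines, and its continuous dual is $\mathcal E_b$. By the open mapping theorem, the functional is therefore given by a unique $e_b\in\mathcal E_b$.

Apply this to all derivatives $\partial^\alpha h\in H$. It shows that $h(e_b)$ is the germ at $b$ of the extension of $h(e)$. By uniqueness, $b\mapsto e_b$ is a section, and it extends $e$. This proves the claim.

### 5.3. One morphism suffices

Let $M\subset\mathcal E_a$ be finite-dimensional. Let $N=0$, or let $N=\mathcal O(B(a,R))$ where $\delta<R$ on $M\setminus0$. We claim that the induced map $h:M\to\mathcal O_a/N$ is injective for a dense set of $h\in H_0$.

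Choose $h_0\in H$ for which this map has maximal rank, and let $e$ lie in its kernel. Then $g(e)\in h_0(M)+N$ for all $g\in H$, since otherwise some $h_0+tg$ has greater rank. So $(He+N)/N$ is finite-dimensional. It is stable under $z_1$ and $\partial_1$, and taking the trace of $[\partial_1,z_1]=1$ shows that it is zero. By §5.2, $e=0$.

Write $h_0=h_1+ih_2$ with $h_1,h_2\in H_0$. For $h\in H_0$, the map induced by $h+sh_1+th_2$ is injective for $(s,t)$ outside a proper algebraic subset of $\mathbb C^2$. In particular, it is injective for some arbitrarily small real $(s,t)$. This proves density.

For each rational point $a$ and rational $R>0$, exhaust a complement of $\mathcal E^R_a$ in $\mathcal E_a$ by a sequence of finite-dimensional normed spaces $M$. For each $k$, consider those $h\in H_0$ such that, for some unit vector $e\in M$, the germ $h(e)$ extends to $B(a,R+1/k)$ with bound $k$. This set is closed by Montel's theorem, and nowhere dense by the claim. Likewise, non-injectivity on a fixed finite-dimensional subspace of $\mathcal E_a$ is a closed, nowhere dense condition.

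By Baire's theorem, some $\varphi\in H_0$ is injective and preserves $\delta$ on all rational stalks. The identity principle and the continuity of $\delta$ along sections give the same on all stalks. Theorem D is proved. ∎

## 6. Domains of slice regularity

A star on a subset of $\mathbb C^d$ denotes its complex conjugate. Thus $U_{-I}=U_I^*$.

**Lemma 6.1.** *In any dimension, $\Omega$ is a domain of slice regularity if and only if*
$$\inf_f\delta((f_I)_z)=\operatorname{dist}(z,\partial U_I)\qquad(I\in\mathcal C,\ z\in U_I).$$
*If one $f$ gives equality everywhere, then $\Omega$ is a domain of existence.*

*Proof.* Suppose that all germs $(f_I)_z$ extend to a ball $B\not\subset U_I$ centred at $z$. Let $\Omega_2$ have $I$-slice $B$, and $J$-slice $B\cap B^*$ for $J\ne\pm I$. It is slice-open and slice-connected. A holomorphic map $g:B\to(V,I)$ extends to $\Omega_2$ by the usual formula
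$$x+yJ\longmapsto\tfrac12(1-JI)g(x+iy)+\tfrac12(1+JI)g(x-iy).$$
Take for $\Omega_1$ a small ball in the $I$-slice, near $z$ and disjoint from $\mathbb R^d$. Then $\Omega$ is not a domain of slice regularity.

Conversely, let $\Omega_1,\Omega_2$ be as in the definition. Let $\Omega'$ be a slice-component of $\Omega\cap\Omega_2$ meeting $\Omega_1$. By the identity principle of [1], $f$ and its extension agree on $\Omega'$. Since $\Omega_2$ is slice-connected, some slice of $\Omega'$ has a boundary point in $\Omega_2\setminus\Omega$. The equality fails near that point. ∎

**Proof of Theorem C.** Clearly (1) implies (2).

Assume (2). Take the product sheaf $\prod_f\mathcal O$, indexed by all slice regular functions, and put $\iota_I\lambda=(\lambda f_I)_f$. On this Hausdorff sheaf, $-\log\delta$ is continuous along sections and is a supremum of psh functions. So it is a pseudoconvex carrier, and it is tight by Lemma 6.1.

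Now let $\mathcal E$ be a tight pseudoconvex carrier. Tightness implies that each $U_I$ is pseudoconvex. A component of $U_I$ that misses $\mathbb R^d$ is a slice-component of $\Omega$, and Oka's theorem supplies the required function on it. We may therefore assume that every component meets $\mathbb R^d$.

At a real point of $\Omega$, the maps $\iota_I$ combine into one linear map on $\Lambda=E_I\oplus E_{-I}$. Start with its images at the rational real points, and close up under sums and under continuation along rational polygonal paths. This produces a space of countable dimension at each rational point. The continuations of these germs form a subsheaf that has the same function $\delta$ and contains all the $\iota_I\lambda$. So we may assume that the stalks of $\mathcal E$ have countable dimension.

Let $\bar{\mathcal E}(U)$ be the conjugate vector space of $\mathcal E(U^*)$. A morphism $h:\mathcal E\to\mathcal O$ induces $h^*:\bar{\mathcal E}\to\mathcal O$, by $h^*(\bar s)(z)=\overline{h(s)(\bar z)}$. Apply Theorem D to $\mathcal E\oplus\bar{\mathcal E}$ and $H_0=\{(h,h^*)\}$. We obtain a $\delta$-preserving morphism $\varphi=(h,h^*)$.

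Define holomorphic maps $g_I:U_I\to(V,I)$ by $\lambda g_I=h(\iota_I\lambda)$ for $\lambda\in E_I$. Put
$$f(x+yI)=g_I(x+iy)+g_{-I}(x-iy).$$
This is unchanged by $(y,I)\mapsto(-y,-I)$. At a real point $x$, the carrier condition gives $a,b\in V$ with $g_I(x)=a+Ib$ for all $I$, so $f(x)=2a$. Hence $f$ is well defined and slice regular. Finally,
$$\lambda f_I=\varphi\bigl(\iota_I\lambda,\ \overline{\iota_{-I}\bar\lambda}\bigr).$$
Thus $\delta(\lambda f_I)\le\delta(\iota_I\lambda)$ at every point. Tightness and Lemma 6.1 give (1). ∎

**Proof of Theorem A.** Transversality gives $\Lambda=E_I\oplus E_J$ for $I\ne J$.

Assume (2). By Lemma 6.1, $-\log\operatorname{dist}(\cdot,\partial U_I)$ is a continuous supremum of psh functions. So $U_I$ is pseudoconvex.

Let $\gamma$ be a path in $U_I\cap U_J$ starting in $\mathbb R^d$. Write $\lambda\in E_{I'}$ as $\lambda_1+\lambda_2$, with $\lambda_1\in E_I$ and $\lambda_2\in E_J$. Then $\lambda f_{I'}=\lambda_1f_I+\lambda_2f_J$ near $\gamma(0)$, and hence along $\gamma$ for as long as it stays in $U_{I'}$. The right side extends to balls of a fixed radius along $\gamma$. By Lemma 6.1, $\gamma$ cannot leave $U_{I'}$. This proves (3).

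Assume (3). The union $X$ of the components of $U_I\cap U_J$ that meet $\mathbb R^d$ is independent of the pair $I\ne J$. Let
$$\mathcal P=\bigoplus_I(E_I)_{U_I}.$$
Let $\mathcal R\subset\mathcal P$ be the kernel of the summation map to $\Lambda$ over $X$, extended by zero. Put $\mathcal E=\mathcal P/\mathcal R$, with the natural maps $\iota_I$.

Apart from the zero section, the étalé space of $\mathcal E$ is the disjoint union of the following open graphs:

- a nonzero $\iota_I\lambda$, over a component of $U_I$;
- an element of $\Lambda\setminus\bigcup_I E_I$, over a component of $X$;
- a sum of at least two nonzero terms $\iota_{I_k}\lambda_k$ with distinct $I_k$, over a component of $\bigcap_k U_{I_k}$ disjoint from $X$.

So $\mathcal E$ is Hausdorff, and these graphs are components of its étalé space. Each lies over a pseudoconvex domain. Hence $\mathcal E$ is a tight pseudoconvex carrier, and Theorem C gives (1). ∎

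Theorem C also gives two explicit criteria for arbitrary cones.

**Corollary 6.2.** *Let $d=1$. Let $\mathcal R$ be the smallest subsheaf of $\mathcal P=\bigoplus_I(E_I)_{U_I}$ that contains the relations $\sum\lambda_k=0$ at the real points of $\Omega$ and is closed under continuation in $\mathcal P$. Then $\Omega$ is a domain of existence if and only if $\mathcal P/\mathcal R$ is tight.*

*Proof.* This quotient is a carrier and maps to every carrier. Morphisms do not decrease $\delta$, so it is tight if any carrier is. ∎

**Corollary 6.3.** *Let $d\le2$, and put $\Lambda_z=\sum_{I:z\in U_I}E_I$. Suppose that $E_I\subset\Lambda_z$ implies $z\in U_I$, and that every set $\{z:\lambda\in\Lambda_z\}$ is pseudoconvex. Then $\Omega$ is a domain of existence.*

*Proof.* The subsheaf of $\Lambda$ with stalks $\Lambda_z$ is a tight pseudoconvex carrier. ∎

By duality, $E_I\subset\sum_kE_{J_k}$ is exactly the condition $\ker(1,I)\supset\bigcap_k\ker(1,J_k)$ in the representation formula of [1].

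## 7. Proof of Theorem B

The example was suggested by Martineau's edge-of-the-wedge theorem and by the polytopes attached to toric vector bundles [12].

Choose $I_1,I_2,I_3$ such that the six structures $\pm I_k$ are distinct. Consider the six inequalities
$$|z_k-2i|>1,\qquad|z_k+2i|>1\qquad(k=1,2,3).$$
Define $U_I^0\subset\mathbb C^d$ by all six, except that $|z_k\mp2i|>1$ is omitted when $I=\pm I_k$. Put $U_I=U_I^0$ for $I\ne\pm I_1$, and
$$U_{\pm I_1}=U^0_{\pm I_1}\cap\Bigl\{\prod_{k=1}^3|z_k\mp2i|>e^{-1}\Bigr\}.$$
These slices define slice-open sets $\Omega\subset\Omega^0$.

Every $U_I$ is pseudoconvex. Any two of them, with distinct indices, intersect in the connected set $X$ defined by all six inequalities. So $\Omega$ satisfies (3).

**Every slice regular function extends.** Let $f$ be slice regular on $\Omega$. Given $\lambda_1\in E_{I_1}$, write $\lambda_1=\lambda_2+\lambda_3$ with $\lambda_j\in E_{I_j}$. The functions $g_j=\lambda_jf_{I_j}$ satisfy $g_1=g_2+g_3$ on $\mathbb R^d$, and hence on $X$.

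Put $w_k=(z_k-2i)^{-1}$ and $t_k=\log|w_k|$ for $k\le3$. Since $4-e>1$, the slice $U_{I_j}$ contains the product of $\mathbb C^{d-3}$ with the Reinhardt domain in $w$ over $\omega_j\subset(-1,\infty)^3$, where
$$\omega_1=\{t_2,t_3<0,\ t_1+t_2+t_3<1\},\quad\omega_2=\{t_1,t_3<0\},\quad\omega_3=\{t_1,t_2<0\}.$$

Expand $g_j$ in a Laurent series in $w$ and a Taylor series in the remaining variables. The coefficients satisfy $c^1_\alpha=c^2_\alpha+c^3_\alpha$. For each $\alpha$, therefore, $|c^1_\alpha|\le2|c^2_\alpha|$ or $|c^1_\alpha|\le2|c^3_\alpha|$.

Split the series of $g_1$ into two subseries accordingly. The first converges absolutely over $\omega_1\cup\omega_2$, and the second over $\omega_1\cup\omega_3$. By Hölder's inequality, $g_1$ extends over the open convex set
$$\omega=\operatorname{conv}(\omega_1\cup\omega_2)\cap\operatorname{conv}(\omega_1\cup\omega_3).$$

The first hull is stable under increasing $t_2$, and the second under increasing $t_3$. Both $(2,-\frac34,-\frac12)$ and $(2,-\frac12,-\frac34)$ lie in $\omega_1$. Hence $\omega$ contains $(2,-\frac12,-\frac12)$. This point lies on $\partial\omega_1$, and the points above it do not belong to $U_{I_1}$. By Lemma 6.1, $\Omega$ is not a domain of slice regularity.

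**The obstruction is not local.** By Lemma 6.1, domains of slice regularity are stable under finite intersections and under pullback by coordinate projections. The set $\Omega^0$ is the intersection of three pullbacks of 2-path-symmetric sets in one variable. By Theorem A, it is a domain of slice regularity.

Cover the cone by the axially symmetric sets
$$N_1=\{\min_\pm|z_1\pm2i|<1\},\qquad N_2=\{\min_\pm|z_1\pm2i|>e^{-1}\}.$$
The set $N_2$ is also such a pullback, so $\Omega\cap N_2=\Omega^0\cap N_2$ is a domain of slice regularity. The set $\Omega\cap N_1$ is a pseudoconvex open subset of a single slice and misses $\mathbb R^d$. It is a domain of slice regularity by Oka's theorem. ∎

The construction of a carrier from (3), and the deduction of Theorem C from Theorem D, work in every dimension. So this example also shows that Theorems C and D fail for all $d\ge3$.
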